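\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\K}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}

\title{Complete Painlev\'e Test for Hierarchies of\\ Higher Dimensional Integrable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Painlev\'e test of the Bogoyavlenskii-Schiff (BS) hierarchy has been carried out for its first members, where one arbitrary function seemed to be missing. We carry out the test for all members, for a Lax operator of any order and in any number of dimensions. A Lax pair of coprime orders $\ell$ and $r$ has exactly $(\ell+r-1)!/(\ell!\,r!)-1$ singular branches. On every branch the resonances are the zeros of an explicit resultant, all compatibility conditions hold, and the Laurent series converge. In particular the $(2n+1)$th order BS equation has $n$ singular branches and no function is missing. The Painlev\'e part of a conjecture of G\"urses and Pekcan also follows.
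\end{abstract}

\section{Introduction}

The Painlev\'e test of Weiss, Tabor and Carnevale (WTC) \cite{wtc} is a standard criterion for the integrability of nonlinear partial differential equations. For one equation it is a finite calculation. For a hierarchy it is not, because the numbers of branches and of compatibility conditions grow with the order. Our starting point is the hierarchy of the Bogoyavlenskii-Schiff (BS) equation \cite{cal,bog,sch},
\begin{equation}
u_t+\Phi^n u_z=0\qquad(n=1,2,3,\dots),
\label{bs}
\end{equation}
which is built from the KdV recursion operator
\begin{equation}
\Phi=\tfrac14\partial_x^2+u+\tfrac12u_x\partial_x^{-1}.
\end{equation}
The case $n=1$ passes the test \cite{sch,sak}. Yu, Toda and Fukuyama \cite{ytf} constructed Lax pairs for (\ref{bs}) and tested $n=2$ and $n=3$. For $n=2$ they rejected one of the two singular branches and found the other short of an arbitrary function. They inferred integrability from a comparison with the 5th order KdV equation. Later Ikeda and Takasaki \cite{it} extended (\ref{bs}) to Lax operators of any order $\ell$. G\"urses and Pekcan \cite{gp} tested three members of a related $(2+1)$ dimensional family by computer algebra and conjectured that all members pass.

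More is known in $(1+1)$ dimensions. Weiss \cite{weiss} treated the KdV and Boussinesq sequences by B\"acklund transformations. Newell, Tabor and Zeng \cite{ntz} found the resonances of all branches of the KdV hierarchy. Adler and van Moerbeke \cite{avm} related the singularities of Gelfand-Dickey operators to the strata of the Sato Grassmannian. We know of no complete test for a whole hierarchy of the type (\ref{bs}), or for Lax operators of arbitrary order.

This paper gives such a test. Near a non-characteristic manifold each equation of these $(2+1)$ dimensional families becomes a Lax equation for two operators of coprime orders $\ell$ and $r$. For (\ref{bs}) they are $\ell=2$ and $r=2n+1$. We determine all branches of this Lax equation, with any number of independent variables. We prove that the resonances of a branch are the $\ell r$ integers
\[
j=\ell+b-a,
\]
where $a$ and $b$ run over the indicial exponents of the two operators. We also prove that every positive resonance carries as many arbitrary functions as its multiplicity, and that all the series converge.

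Sec.2 brings the hierarchies to a common Lax form. Sec.3 contains the test, the resulting theorem, and its application to the difficulty met in \cite{ytf}. In Sec.4 we discuss further equations covered by the theorem, and its limits.

\section{The Lax Representation of The Extended BS Hierarchy}

Put $K=\frac14\partial_x^3+u\partial_x+\frac12u_x$. With one new variable for each integration, (\ref{bs}) means
\begin{equation}
\partial_xw_1=u_z,\qquad \partial_xw_{k+1}=Kw_k\quad(1\le k<n),\qquad u_t+Kw_n=0.
\label{bssys}
\end{equation}
Its Lax representation \cite{bog,ytf} is
\begin{equation}
[L,\ \partial_z\circ L^n+\partial_t+C]=0,\qquad L=\partial_x^2+u,
\label{bslax}
\end{equation}
where $C$ is a differential operator in $x$ of order at most $2n$. Indeed, any such operator can be written uniquely as
\begin{equation}
C=g_0L^n+\sum_{k=1}^n\bigl(\tfrac12w_k\partial_x-\tfrac14w_{k,x}+g_k\bigr)L^{n-k},
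\label{C}
\end{equation}
and we have $[L,\frac12w\partial_x-\frac14w_x]=w_xL-(Kw)$ and $[L,g]=2g_x\partial_x+g_{xx}$. The coefficients of $\partial_xL^k$ in (\ref{bslax}) say that $g_0,\dots,g_n$ are independent of $x$. These $n+1$ functions then drop out, and the coefficients of $L^k$ give (\ref{bssys}).

Both the order of $L$ and the dimension can be raised. By the extended BS hierarchy we mean
\begin{equation}
\Bigl[L,\ \sum_{k=0}^n\partial_{t_k}\circ L^k+C\Bigr]=0,\qquad
L=\partial_x^\ell+\sum_{i=2}^{\ell}u_i\partial_x^{\ell-i},
\label{ext}
\end{equation}
where $\ell\ge2$, $n\ge1$, $t_0=t$, $t_n=z$, and $C$ has order at most $n\ell$. Any of the variables $t_1,\dots,t_{n-1}$ may be omitted. If all are omitted, we get the $(2+1)$ dimensional equations of \cite{it}.

Let $y$ denote all the variables other than $x$. A non-characteristic manifold $\gamma=0$, $\gamma_x\gamma_z\ne0$, can be written locally in Kruskal's form \cite{jkm},
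\[
\xi\equiv x+\delta(y)=0,\qquad\delta_z\ne0.
\]
In the coordinates $(\xi,y)$ the derivative $\partial_x$ becomes $\partial\equiv\partial_\xi$, and $\partial_{t_k}$ becomes $\partial_{t_k}+\delta_{t_k}\partial$. We collect the new terms in $Q=C+\sum_k\delta_{t_k}\partial\circ L^k$. This operator has order $n\ell+1$ and leading coefficient $\delta_z$. Hence (\ref{ext}) is a special case of
\begin{equation}
E\equiv[L,T]=[L,Q]-\sum_{k=0}^n(D_kL)L^k=0,\qquad T=\sum_{k=0}^nD_k\circ L^k+Q,
\label{main}
\end{equation}
with
\begin{equation}
L=\partial^\ell+\sum_{i=2}^{\ell}u_i\partial^{\ell-i},\qquad
Q=\kappa(y)\partial^r+\sum_{i=1}^{r}v_i\partial^{r-i}.
\end{equation}
We assume throughout that
\begin{equation}
\ell,r\ge2,\qquad\gcd(\ell,r)=1,\qquad0\le n\ell<r.
\label{hyp}
\end{equation}
The variable $y$ runs over a domain $Y$ of any complex dimension. The function $\kappa$ is given, holomorphic and nowhere zero on $Y$. The $D_k$ are given holomorphic vector fields on $Y$, and $D_kL$ is obtained by differentiating the coefficients of $L$. The operator $E$ has order at most $\ell+r-2$. Thus (\ref{main}) is a system of $\ell+r-1$ equations for the $\ell+r-1$ unknowns $u_i$, $v_i$.

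\section{Application of The Painlev\'e Test to All Branches}

We look for solutions of (\ref{main}) which are formal Laurent series in $\xi$, with finite principal parts and with coefficients holomorphic on $Y$. We find in turn the leading orders, the resonances and the compatibility conditions, and then prove convergence. We write $\theta=\xi\partial$, so that $f(\theta)\xi^k=\xi^kf(\theta+k)$. The space of polynomials of degree less than $d$ is denoted by $\Pi_d$.

\paragraph{Leading orders.}
We first show that $u_i$ and $v_i$ have poles of order at most $i$. Suppose not, and let $\sigma>1$ be the largest of the ratios (pole order of $u_i$ or $v_i$)$/i$. Give $\xi$ the weight $-1$ and $\partial$ the weight $\sigma$. When $\partial$ is replaced by a commuting variable $\zeta$, the parts of highest weight in $L$ and $Q$ become $\xi^{-\sigma\ell}F(\eta)$ and $\xi^{-\sigma r}G(\eta)$, where $\eta=\zeta\xi^\sigma$. The polynomials $F$ and $G$ have degrees $\ell$ and $r$. For generic $y$ they are not both monomials.

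Each commutation of $\partial$ with a power of $\xi$ lowers the weight by $\sigma-1>0$. So the part of weight $\sigma(\ell+r-1)+1$ in $[L,Q]$ is the Poisson bracket
\[
\sigma\,\xi^{-\sigma(\ell+r-1)-1}\,(\ell FG'-rF'G).
\]
The terms $(D_kL)L^k$ have weight at most $\sigma(\ell+r-1)$. Therefore $\ell FG'=rF'G$, that is, $G^\ell=\kappa^\ell F^r$. Since $\ell$ and $r$ are coprime, $F$ has a single root, of multiplicity $\ell$. This root is $0$ because $F$ has no term $\eta^{\ell-1}$. Then $F$ and $G$ are both monomials, which is a contradiction.

Every Laurent solution thus has the form
\begin{equation}
u_i=\sum_{j\ge0}u_{i,j}(y)\,\xi^{j-i},\qquad v_i=\sum_{j\ge0}v_{i,j}(y)\,\xi^{j-i}.
\label{series}
\end{equation}
Equivalently,
\begin{equation}
L=\sum_{j\ge0}\xi^{j-\ell}p_j(\theta),\qquad Q=\sum_{j\ge0}\xi^{j-r}q_j(\theta),\qquad
E=\sum_{j\ge0}\xi^{j-\ell-r}e_j(\theta),
\label{opseries}
\end{equation}
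where $e_j\in\Pi_{\ell+r-1}$ and, for $j\ge1$, $p_j\in\Pi_{\ell-1}$ and $q_j\in\Pi_r$. We write $p_0=p$ and $q_0=\kappa q$. The polynomials $p$ and $q$ are monic of degrees $\ell$ and $r$, and the roots of $p$ have the sum $\ell(\ell-1)/2$. The equation $e_0=0$ says that $L_0=\xi^{-\ell}p(\theta)$ and $Q_0=\xi^{-r}q(\theta)$ commute:
\begin{equation}
p(\theta-r)\,q(\theta)=q(\theta-\ell)\,p(\theta).
\label{lead}
\end{equation}

Commuting pairs of this kind go back to Burchnall and Chaundy \cite{bc}. We derive the description that we need. Let $\Delta\subset\Z$ be nonempty and bounded below, with $\Delta+\ell\subset\Delta$ and $\Delta+r\subset\Delta$. It contains all large integers. So the sets
\begin{equation}
A=\Delta\setminus(\Delta+\ell),\qquad B=\Delta\setminus(\Delta+r)
\end{equation}
have one element in each residue class modulo $\ell$ and modulo $r$, respectively. We call $\Delta$ \emph{admissible} if in addition
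\begin{equation}
\sum_{a\in A}a=\tfrac12\ell(\ell-1).
\label{norm}
\end{equation}
This condition selects exactly one translate of $\Delta$. We claim that the solutions of (\ref{lead}) are
\begin{equation}
p(\theta)=\prod_{a\in A}(\theta-a),\qquad q(\theta)=\prod_{b\in B}(\theta-b),\qquad\Delta\ \mbox{admissible}.
\label{pq}
\end{equation}

Fix $y$, and let $\alpha(s)$ and $\beta(s)$ be the multiplicities of $s\in\C$ as a root of $p$ and of $q$. Equation (\ref{lead}) means $\alpha(s)-\alpha(s-r)=\beta(s)-\beta(s-\ell)$. For $\chi(s)=\sum_{k\ge0}\alpha(s-k\ell)$ this gives
\begin{equation}
\chi(s)-\chi(s-\ell)=\alpha(s),\qquad\chi(s)-\chi(s-r)=\beta(s).
\label{chi}
\end{equation}
Taking $\operatorname{Re}s$ large in the second equation, we see that the classes $s+\ell\Z$ and $s-r+\ell\Z$ contain equally many roots of $p$. There are $\ell$ roots in all. Hence they lie in one class modulo $\Z$, with one root in each of its $\ell$ subclasses modulo $\ell$. The value of their sum forces them to be integers. So $\chi$ is the characteristic function of an admissible set, and (\ref{chi}) gives (\ref{pq}). By continuity the set does not depend on $y$. Conversely, (\ref{chi}) implies (\ref{lead}), and the claim is proved.

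Admissible sets correspond to the partitions which are both $\ell$-cores and $r$-cores. Their number is known \cite{beau,and} to be
\begin{equation}
\frac{(\ell+r-1)!}{\ell!\,r!}.
\label{cat}
\end{equation}
From now on we fix one of them.

\paragraph{Resonances.}
Since $n\ell<r$, the derivative $D_kp_i$ enters $e_j$ only for $j>i$. So for $j\ge1$
\begin{equation}
e_j=\K_j(\kappa p_j,q_j)+(\mbox{terms in $p_i,q_i$ with $i<j$}),
\label{rec}
\end{equation}
where $\K_j:\Pi_{\ell-1}\oplus\Pi_r\to\Pi_{\ell+r-1}$ is defined by
\begin{equation}
\xi^{j-\ell-r}\K_j(f,g)=[\xi^{j-\ell}f(\theta),Q_0]+[L_0,\xi^{j-r}g(\theta)].
\label{Kj}
\end{equation}
This is a square matrix which is independent of $y$ and polynomial in $j\in\C$. The resonances are the zeros of $P(j)=\det\K_j$.

Consider first large $j$. Label the columns by the coefficients $u_{i,j}$ and $v_{i,j}$. Label the rows by $s=2,\dots,\ell+r$, the row $s$ being the coefficient of $\partial^{\ell+r-s}$. In $[L,Q]$ this coefficient is homogeneous of weight $s$, if $\partial^ku_i$ and $\partial^kv_i$ are given the weight $i+k$. The highest derivatives come from the linear terms $[\partial^\ell,v_i\partial^{r-i}]$ and $[u_i\partial^{\ell-i},\partial^r]$. Hence
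\begin{equation}
(\K_j)_{si}=j^{\,s-i}\bigl((\K_\infty)_{si}+O(1/j)\bigr),
\label{large}
\end{equation}
where $\K_\infty$ is the matrix, in the monomial bases, of
\[
(f,g)\mapsto\bigl((\eta+1)^\ell-\eta^\ell\bigr)g(\eta)-\bigl((\eta+1)^r-\eta^r\bigr)f(\eta).
\]
The two brackets have no common root, since at such a root $1+1/\eta$ would be both an $\ell$th and an $r$th root of unity. For a null vector the first bracket, of degree $\ell-1$, must therefore divide $f\in\Pi_{\ell-1}$, so that $f=g=0$. Thus $\K_\infty$ is invertible and $P\not\equiv0$.

We now find $P$ from a difference equation. We have
\begin{equation}
[L_0,\xi^j\theta^d]=\xi^{j-\ell}\bigl(\ell(j+d)\,\theta^{d+\ell-1}+\mbox{lower powers of }\theta\bigr).
\label{ad}
\end{equation}
For $j\notin\Z$ the quotient space
\[
H_j=\xi^{j-\ell}\C[\theta]\,\big/\,[L_0,\xi^j\C[\theta]]
\]
therefore has the basis $\xi^{j-\ell}\theta^d$, $0\le d\le\ell-2$. The maps $X\mapsto[X,Q_0]$ and $X\mapsto XL_0$ commute with $X\mapsto[L_0,X]$ and with each other. They induce maps $H_j\to H_{j-r}$ and $H_j\to H_{j-\ell}$, whose determinants $\Omega(j)$ and $\Lambda(j)$ satisfy
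\begin{equation}
\Omega(j-\ell)\,\Lambda(j)=\Lambda(j-r)\,\Omega(j).
\label{comm}
\end{equation}
Eliminating $g$ from (\ref{Kj}) by means of (\ref{ad}), we obtain
\begin{equation}
P(j)\doteq\Omega(j)\prod_{i=1}^{r}(j-i),
\label{POmega}
\end{equation}
where $\doteq$ means equality up to a nonzero factor independent of $j$.

The same elimination shows that $\Lambda(j)\prod_{i=1}^\ell(j-i)$ is, up to such a factor, the determinant of
\[
(f,g)\mapsto\xi^{j-\ell}f(\theta)L_0+[L_0,\xi^{j-\ell}g(\theta)]
=\xi^{j-2\ell}\bigl(p(\theta)\,(f-g)(\theta-\ell)+p(\theta+j-\ell)\,g(\theta)\bigr),
\]
regarded as a map $\Pi_{\ell-1}\oplus\Pi_\ell\to\Pi_{2\ell-1}$. We may enlarge it to a map $\Pi_\ell\oplus\Pi_\ell\to\Pi_{2\ell}$. This changes the determinant at most by a sign, since $f=\theta^{\ell-1}$ goes to a monic polynomial of degree $2\ell-1$. After the unimodular change of unknown from $f$ to $(f-g)(\theta-\ell)$, the matrix is the Sylvester matrix of $p(\theta)$ and $p(\theta+j-\ell)$. Hence
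\begin{equation}
\Lambda(j)\prod_{i=1}^\ell(j-i)\doteq\prod_{a\in A}p(a+j-\ell).
\label{syl}
\end{equation}
When (\ref{POmega}) and (\ref{syl}) are inserted in (\ref{comm}), the factors $j-1,\dots,j-\ell-r$ cancel. Using (\ref{lead}) we are left with
\[
\frac{P(j-\ell)}{P(j)}=\prod_{a\in A}\frac{p(a+j-\ell-r)}{p(a+j-\ell)}
=\prod_{a\in A}\frac{q(a+j-2\ell)}{q(a+j-\ell)}.
\]
So $P(j)/\prod_aq(a+j-\ell)$ is a rational function of period $\ell$, and is therefore constant:
\begin{equation}
P(j)\doteq\prod_{a\in A}\ \prod_{b\in B}\,(j-\ell-b+a).
\label{res}
\end{equation}
All resonances are integers. The multiplicity of $j$ is
\begin{equation}
\nu_j=\#\{a\in A:\ a+j-\ell\in B\}.
\label{nu}
\end{equation}
The corank of a polynomial matrix at a point is at most the order of the zero of its determinant there. Hence
\begin{equation}
\dim\ker\K_j\le\nu_j.
\label{corank}
\end{equation}

\paragraph{Compatibility conditions.}
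Fix an integer $j\ge1$. Let $L$ and $Q$ be any series (\ref{opseries}) with the leading terms (\ref{pq}) and with $e_1=\dots=e_{j-1}=0$. We have to show that $e_j$ lies in the image of $\K_j$. For commuting operators of coprime orders it is known that the eigenfunctions have no logarithms at a regular singular point \cite{weik}. Guided by this fact, we compare $e_j$ with the first logarithm in the eigenfunctions of $L$.

Let $h$ stand for $\log\xi$, so that $\partial h=1/\xi$, and let $\lambda$ be an indeterminate. We work in the ring of formal series
\[
\sum_{i\ge i_0}\ \sum_{s\ge0}f_{is}(y,h)\,\xi^i(\lambda\xi^\ell)^s,
\]
where each $f_{is}$ is a polynomial in $h$, holomorphic in $y$. We call $i$ the degree of a term. Thus $\lambda$ has degree $-\ell$, and $\partial$ lowers the degree by one. The elements annihilated by $\partial$ are the polynomials in $\lambda$ with coefficients depending on $y$ alone. The derivation $\partial_h$, taken at fixed $\xi$, commutes with $\partial$, $L$ and $T$.

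The operator $p(\theta)$ maps each space $\xi^i\C[h]$ onto itself. So the Frobenius method gives, for every $a\in A$, a solution of $L\psi_a=\lambda\psi_a$ of the form
\begin{equation}
\psi_a=\psi_a^0+(\mbox{terms of degree}>a),\qquad
\psi_a^0=\sum_{s\ge0}\frac{\lambda^s\xi^{a+s\ell}}{p(a+\ell)\cdots p(a+s\ell)}.
\label{psi}
\end{equation}
Let $\psi$ and $\psi^0$ be the rows formed by these series, and let $W=(\partial^i\psi_a)_{0\le i<\ell}$ be the Wronskian matrix. Its determinant is annihilated by $\partial$, and by (\ref{norm}) it has no terms of negative degree. It therefore equals the Vandermonde determinant of $A$, and $W$ is invertible in our ring.

Put $\langle f\rangle=W^{-1}(f,\partial f,\dots,\partial^{\ell-1}f)^{\mathsf T}$, and let $\psi^*$ be the last column of $W^{-1}$. Variation of constants gives
\begin{equation}
f=\psi\langle f\rangle,\qquad\partial\langle f\rangle=\psi^*(L-\lambda)f.
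\label{var}
\end{equation}
By Cramer's rule, if $f$ begins in degree $d$, then the component $a$ of $\langle f\rangle$ begins in degree at least $d-a$. Likewise the lowest part $\psi_a^{*0}$ of $\psi_a^*$ is $\xi^{\ell-1-a}$ times a power series in $\lambda\xi^\ell$ with constant coefficients. Its first coefficient is, up to sign, a ratio of Vandermonde determinants, and is not zero.

We say that a matrix indexed by $A$ has degree $d$ if its entry $(a',a)$ is homogeneous of degree $a-a'+d$. Degrees add under multiplication. Let $\g_d$ be the space of matrices of degree $d$ with entries in $\C[\lambda]$. In the column $a$ such a matrix has at most one nonzero entry, namely a multiple of $\lambda^s$ in the row $a'=a+d+s\ell$, $s\ge0$. This place exists if and only if $a+d-\ell\notin\Delta$. Comparing with (\ref{nu}), we find
\begin{equation}
\dim\g_{j-r}-\dim\g_j=\#\{a\in A:\ a+j-\ell\in\Delta,\ \ a+j-\ell-r\notin\Delta\}=\nu_j.
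\label{dim}
\end{equation}

Since $Q_0$ commutes with $L_0$, we have $Q_0\psi^0=\psi^0\mu$ with $\mu\in\g_{-r}$. No column of $\mu$ vanishes, because $\psi^0_a$ has infinitely many terms and $q$ has finitely many zeros. So $\mu$ permutes the coordinate axes by $a\mapsto a-r\pmod\ell$, which is a single cycle. It follows that
\begin{equation}
X\mapsto[\mu,X]\quad\mbox{is injective on $\g_i$ for every $i\ge1$}.
\label{inj}
\end{equation}
Indeed, for $X\in\g_i$ the column belonging to $\max A$ is zero. If $X$ commutes with $\mu$, then its kernel is invariant under $\mu$, and all its columns are zero.

Now introduce the two matrices
\[
N=\langle\partial_h\psi\rangle=\sum_{i\ge1}N_i,\qquad
M=\langle T\psi\rangle=\kappa\mu+\sum_{i\ge1}M_i,
\]
where $N_i$ has degree $i$ and $M_i$ has degree $i-r$. By (\ref{var}) we have $\partial N=0$. So $N_i$ takes values in $\g_i$, and $\partial_hW=WN$. We also have
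\[
(L-\lambda)T\psi=E\psi,\qquad
\partial_h(T\psi)=T(\psi N)=(T\psi)N+\psi\sum_k\lambda^kD_kN.
\]
These relations give
\begin{equation}
\partial M=\psi^*E\psi,\qquad\partial_hM=[M,N]+\sum_{k=0}^n\lambda^kD_kN.
\label{key}
\end{equation}

The first equation of (\ref{key}) shows that $\partial M_i=0$ for $i<j$, so these $M_i$ do not contain $h$. It also shows that $\partial M_j=\psi^{*0}\xi^{j-\ell-r}e_j(\theta)\psi^0$. The right hand side does not contain $h$, and only its residue produces a logarithm on integration. Thus $\partial_hM_j=R(e_j)$, where
\begin{equation}
R:\C[\theta]\to\g_{j-r},\qquad R(e)=\operatorname{Res}_{\xi=0}\bigl(\psi^{*0}\,\xi^{j-\ell-r}e(\theta)\,\psi^0\bigr).
\end{equation}
Since $k\ell<r$, the part of degree $i-r$ in the second equation of (\ref{key}) is
\[
\partial_hM_i=\kappa[\mu,N_i]+(\mbox{terms linear in $N_1,\dots,N_{i-1}$ and their derivatives}).
\]
By induction and (\ref{inj}) we conclude that
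\begin{equation}
N_1=\dots=N_{j-1}=0,\qquad R(e_j)=\kappa[\mu,N_j].
\label{log}
\end{equation}
Hence, for every $y$, the polynomial $e_j$ belongs to
\[
V_j=\{e\in\Pi_{\ell+r-1}:\ R(e)\in[\mu,\g_j]\}.
\]
This applies in particular to $L=L_0+\xi^{j-\ell}f(\theta)$ and $Q=Q_0+\xi^{j-r}g(\theta)$, with $\kappa=1$ and with $f,g$ independent of $y$. For this pair $e_j=\K_j(f,g)$. So $V_j$ contains the image of $\K_j$.

It remains to find the codimension of $V_j$. We first show that $R$ is surjective. The entry of $R(e)$ at the place $(a',a)$, $a'=a+j-r+s\ell$, is $\lambda^s$ times a linear combination of $e(a),e(a+\ell),\dots,e(a+s\ell)$. The last coefficient is the product of a coefficient of $\psi^0_a$ and the first coefficient of $\psi^{*0}_{a'}$, so it is not zero. Different places lie in different columns, and so involve the values of $e$ on different residue classes modulo $\ell$. By interpolation all entries can be prescribed.

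Next, $R(e)=0$ whenever $\xi^{j-\ell-r}e(\theta)=[L_0,X]$ with $X\in\xi^{j-r}\C[\theta]$. Indeed $\psi^{*0}[L_0,X]\psi^0=\psi^{*0}(L_0-\lambda)X\psi^0$, and by (\ref{var}) for $L_0$ this is the derivative of a series without $h$. Take $X=\xi^{j-r}\theta^d$ with $d\ge r$. By (\ref{ad}) the corresponding $e$ has the exact degree $d+\ell-1$, because $j-r+d>0$. Subtracting such polynomials reduces any $e$ to $\Pi_{\ell+r-1}$. Therefore $R$ maps $\Pi_{\ell+r-1}$ onto $\g_{j-r}$.

By (\ref{dim}) and (\ref{inj}), $V_j$ has codimension $\nu_j$ in $\Pi_{\ell+r-1}$. By (\ref{corank}), the image of $\K_j$ has codimension at most $\nu_j$. Consequently
\begin{equation}
\operatorname{im}\K_j=V_j,\qquad\dim\ker\K_j=\nu_j.
\label{compat}
\end{equation}
Since $e_j\in V_j$, the inhomogeneous term of (\ref{rec}) lies in the image of the constant matrix $\K_j$. So $e_j=0$ can be solved for $p_j$ and $q_j$, holomorphically on $Y$. The solution contains exactly $\nu_j$ arbitrary functions, and no condition is imposed on the earlier coefficients.

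\paragraph{Convergence.}
The convergence of WTC series is usually derived from the theory of Fuchsian equations \cite{ks}. Here (\ref{large}) allows a direct proof with Nagumo's norms \cite{nag}. Take a polydisc of radius at most $1$ with closure in $Y$, and let $d(y)$ be the distance to its boundary. The norms $\|f\|_j=\sup d(y)^j|f(y)|$ on this polydisc satisfy
\[
\|f\|_{j+1}\le\|f\|_j,\qquad\|fg\|_{i+j}\le\|f\|_i\|g\|_j,\qquad\|D_kf\|_{j+1}\le c\,(j+1)\|f\|_j.
\]
The last inequality is Cauchy's estimate on discs of radius $d(y)/(j+1)$. Here and below $c$ denotes constants independent of $j$. For a formal solution put
\[
\omega_j=\max_i\bigl\{j^{-i}\|u_{i,j}\|_j,\ j^{-i}\|v_{i,j}\|_j\bigr\},\qquad\omega(X)=\sum_{j\ge1}\omega_jX^j.
\]

The row $s$ of (\ref{main}) consists of two kinds of monomials. Those from $[L,Q]$ have weight $s$ and at most two unknown factors. Those from $(D_kL)L^k$ have weight $s-(r-k\ell)\le s-1$, at most $n+1$ factors, and one derivative $D_k$. In the coefficient of $\xi^{j-s}$, the second indices $j'$ of the factors add up to $j$ in the first case and to $j-(r-k\ell)$ in the second. A factor with $j'=0$ is bounded. A factor of weight $i$ with $j'\ge1$ has norm at most $cj^i\omega_{j'}$. The derivative $D_k$ costs one more power of $j$ and raises the index of the norm by one.

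The inhomogeneous term in the row $s$ of (\ref{rec}) therefore has a norm $\|\cdot\|_j$ not exceeding $cj^s$ times the coefficient of $X^j$ in $S(X,\omega(X))$, where
\[
S(X,\omega)=\omega^2+(X+\dots+X^r)(1+\omega)^{n+1}.
\]
This coefficient involves only $\omega_1,\dots,\omega_{j-1}$. By (\ref{large}) and the invertibility of $\K_\infty$, the number $\omega_j$ is at most $c$ times this coefficient for all $j$ larger than some $J$. By induction $\omega$ is majorized by the solution $\hat\omega$ of
\[
\hat\omega=\sum_{j\le J}\omega_jX^j+c\,S(X,\hat\omega),\qquad\hat\omega(0)=0.
\]
This solution is holomorphic near $X=0$ by the implicit function theorem. Hence (\ref{series}) converges for $0<|\xi|<\varepsilon d(y)$ with some $\varepsilon>0$.

\paragraph{The regular and the principal branches.}
Let $\Delta=\{0,1,2,\dots\}$, so that $L_0=\partial^\ell$. For a solution, (\ref{log}) holds for all $j$, and $N=0$. At $\lambda=0$ the $\psi_a$ are then power series in $\xi$ with a nonzero constant Wronskian, so $L$ has no pole. The row $i+1$ of (\ref{main}) expresses $\ell\,\partial v_i$ through $L$ and $v_1,\dots,v_{i-1}$, so $Q$ has no pole either.

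For every other admissible set $L_0\ne\partial^\ell$, and the branch is singular. The pair $[\partial,L_0]$, $[\partial,Q_0]$ gives a nonzero null vector of $\K_{-1}$, so $-1$ is a resonance. Zero is never a resonance, since $b\in\Delta$ and $a-\ell\notin\Delta$. Let $s_0=\min\Delta$, and let $s_1>s_0$ be the largest integer outside $\Delta$. The choice $a=s_1+\ell$, $b=s_0$ gives the resonance $s_0-s_1$. If $-1$ is the only negative resonance, then $s_1=s_0+1$, and (\ref{norm}) forces
\begin{equation}
\Delta=\{-1,1,2,3,\dots\}.
\label{princ}
\end{equation}
For this set $A=\{-1,\ell\}\cup\{1,\dots,\ell-2\}$ and $B=\{-1,r\}\cup\{1,\dots,r-2\}$. Only the pair $a=\ell$, $b=-1$ gives a negative resonance.

\paragraph{Constants of integration.}
In some applications a part of $Q$ is prescribed, so we need to know which coefficients are free. Write
\begin{equation}
Q=\kappa\,(L^{r/\ell})_++\sum_{i=1}^rc_i\,\partial^{r-i},\qquad c_i=\sum_{j\ge0}c_{i,j}\,\xi^{j-i},
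\label{ci}
\end{equation}
where $(\ )_+$ is the differential part. The coefficients of $(L^{r/\ell})_+$ are homogeneous differential polynomials in the $u_i$, and $[L,(L^{r/\ell})_+]$ has order at most $\ell-2$ \cite{dickey}. By (\ref{ad}), the equation $e_0=0$ then gives $c_{i,0}=0$ for all $i$.

Taking $c_{i,j}$ as unknowns in place of $v_{i,j}$ is a unimodular change, polynomial in $j$, which makes $\K_j$ block triangular. The first $r$ rows involve only the $c_{i,j}$, through a triangular block with the diagonal entries $\ell(j-i)$. Call the other diagonal block $\K_j'$. At $j=i\le r$ its determinant has a zero of order $\nu_i-1$. A null vector of $\K_i$ with $c_{i,i}=0$ has all its $c$ components zero, and lies in $\ker\K'_i$. Such vectors form a space of dimension at most $\nu_i-1$. By (\ref{compat}) there is a null vector with $c_{i,i}\ne0$. So $c_{i,i}$ can be taken as one of the arbitrary functions.

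We have proved the following result.

\begin{theorem}
Consider the system (\ref{main}) under the assumptions (\ref{hyp}).
\begin{enumerate}
\item Every Laurent solution has the form (\ref{series}), with the leading terms (\ref{pq}) of a unique admissible set $\Delta$. The set $\{0,1,2,\dots\}$ gives the solutions without a pole. The other sets give exactly $(\ell+r-1)!/(\ell!\,r!)-1$ singular branches.
\item The resonances of the branch $\Delta$, with their multiplicities, are the $\ell r$ nonzero integers $\ell+b-a$, where $a\in A$ and $b\in B$.
\item On every branch, all compatibility conditions hold identically, and each positive resonance carries as many arbitrary functions as its multiplicity. The constant terms of $c_1,\dots,c_r$ in (\ref{ci}) can be taken among these functions.
\item For every choice of the arbitrary functions, holomorphic on $Y$, the series converge for small $\xi\ne0$, locally uniformly in $y$.
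\item Exactly one singular branch is principal, that is, has $\ell r-1$ positive resonances. It is the branch (\ref{princ}).
\end{enumerate}
In particular, with $r=n\ell+1$, every member of the extended BS hierarchy (\ref{ext}) passes the Painlev\'e test on all its branches.
\end{theorem}

\paragraph{The BS hierarchy.}
Let $\ell=2$ and $r=2n+1$. Then $A=\{-m,m+1\}$ with $m\ge0$, and $\Delta+r\subset\Delta$ holds if and only if $m\le n$. So there are $n$ singular branches,
\begin{equation}
u=-\frac{m(m+1)}{\xi^2}+\cdots\qquad(m=1,\dots,n).
\end{equation}
The set $B$ consists of $-m,-m+2,\dots,2n+m$ and $m+1,m+3,\dots,2n-m-1$. Among the resonances, one copy each of $1,3,\dots,2n+1$ belongs to the functions $g_0,\dots,g_n$ of (\ref{C}). The remaining $3n+1$ are the resonances of the system (\ref{bssys}):
\begin{equation}
\begin{array}{ll}
-(2m-1),\dots,-3,-1;\qquad&2,4,\dots,2n+2m+2;\\[3pt]
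2,4,\dots,2n-2m;&2m+3,2m+5,\dots,2n+1.
\end{array}
\label{bsres}
\end{equation}
The second line is empty for $m=n$. The branch $m$ thus contains $3n+1-m$ arbitrary functions besides $\delta$. At $j=1$ equation (\ref{rec}) is homogeneous, and its only null vector is that of $g_0$. Hence $u$ has no residue, and the potential $\phi$, defined by $\phi_x=u$ and $\phi_z=w_1$, is also a Laurent series.

We can now explain the difficulty met in \cite{ytf}. For $n=2$ the list (\ref{bsres}) reads
\[
m=1:\ \ -1,2,2,4,5,6,8;\qquad\qquad m=2:\ \ -3,-1,2,4,6,8,10.
\]
Write $\phi=\sum_j\phi_j\xi^{j-1}$, so that $\phi_0=2$ or $6$. Then $w_1=\delta_zu+\phi_{1,z}+O(\xi)$, and the terms of order $\xi^{-5}$ in $u_t+Kw_2=0$ give
\begin{equation}
\phi_0(\phi_0-2)(\phi_{1,z}+5\delta_z\phi_2)=0.
\label{level2}
\end{equation}
On the first branch $\phi_1$ and $\phi_2$ are both arbitrary. On the second $\phi_1$ is arbitrary and $\phi_2=-\phi_{1,z}/(5\delta_z)$.

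In \cite{ytf} the integral operator is removed by a potential $\rho$ with $\rho_{xx}=-\phi_x^2$, which amounts to $w_2=\frac14\phi_{xxz}+\frac12\phi_x\phi_z-\frac14\rho_{xz}$. This is one more integration in $x$ than the equation needs. Since $\phi_x^2=\phi_0^2\xi^{-4}-2\phi_0\phi_2\xi^{-2}+\cdots$, the function $\rho$ contains the term
\begin{equation}
-2\phi_0\phi_2\log\xi.
\end{equation}
A Laurent series for $\rho$ therefore forces $\phi_2=0$. On the first branch this removes an arbitrary function. On the second it turns (\ref{level2}) into the constraint $\phi_{1,z}=0$, which led to the rejection of that branch. Both effects come from $\rho$ alone. The condition $\phi_2=0$ excludes even the singular soliton $\phi=2k\coth k(x+z-k^4t)$, for which $\phi_2=2k^2/3$.

\section{Discussion}

We have carried out the Painlev\'e test on all branches of the Lax equation (\ref{main}). The number of independent variables played no part. For example, the theorem applies to the $(3+1)$ dimensional equations
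\[
u_t+\Phi^ku_{t_k}+\Phi^nu_z=0\qquad(0<k<n),
\]
which have the same resonances (\ref{bsres}) as the BS hierarchy. The order of $L$, on the other hand, changes the number of branches considerably. For $n=1$ the number (\ref{cat}) is the Catalan number $2,5,14,42,\dots$ for $\ell=2,3,4,5,\dots$. Table~\ref{tab} shows the four singular branches for $\ell=3$.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
$A$&$B$&resonances $3+b-a$\\
\hline
$-1,1,3$&$-1,1,2,4$&$-1,1,1,2,3,3,4,4,5,6,6,8$\\
$-2,2,3$&$-2,1,3,4$&$-2,-1,1,2,3,3,4,4,5,6,8,9$\\
$-1,0,4$&$-1,0,2,5$&$-2,-1,1,2,3,3,4,4,5,6,8,9$\\
$-3,1,5$&$-3,0,3,6$&$-5,-2,-1,1,2,3,4,5,6,8,9,12$\\
\hline
\end{tabular}
\caption{The singular branches of (\ref{ext}) for $\ell=3$, $n=1$, $r=4$.}
\label{tab}
\end{table}

Part 3 of the theorem allows us to treat equations in which a part of $Q$ is fixed. The first example is the Gelfand-Dickey flow
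\begin{equation}
L_t=[L,(L^{r/\ell})_+],\qquad\gcd(\ell,r)=1.
\label{gd}
\end{equation}
In the variable $\xi=x+\delta(t)$ it is (\ref{main}) with $n=0$, $\kappa=1$, $c_{r-1}=\delta_t$ and all other $c_i$ zero. We assign these values to the constant terms of the $c_i$. The first $r$ rows of (\ref{main}) then give $\partial c_i=0$ successively. Hence (\ref{gd}) passes the test on all its branches. Its resonances are those of the theorem with one copy each of $1,2,\dots,r$ removed. For $\ell=2$ and $\ell=3$ these are the cases studied in \cite{weiss,ntz}.

The second example is the family of G\"urses and Pekcan \cite{gp}. After a rescaling it reads
\begin{equation}
\Phi\,(u_t+\Phi^ku_x)+u_z=0\qquad(k=1,2,3,\dots),
\label{gpeq}
\end{equation}
and it has order $2k+4$ in the potential $\phi$. With $L=\partial_x^2+u$, $r=2k+3$ and $w=\phi_t$, it is the Lax equation for
\[
T=\partial_z+\partial_t\circ L+(L^{r/2})_++\tfrac12w\partial_x-\tfrac14w_x.
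\]
In the variable $\xi$ this is (\ref{main}) with $n=1$, $\kappa=1$, $c_{r-3}=\delta_t$ and $c_i=0$ for the other $i\le r-2$. As before, it is enough to assign these values to the constant terms. The constant term of $c_r$ does not affect the equation, and $u$ has no residue. So (\ref{gpeq}) has $k+1$ singular branches and passes the test on each of them. The principal branch contains $2r-(r-1)=2k+4$ arbitrary functions including $\delta$, which is the full number. This proves the Painlev\'e part of the conjecture in \cite{gp}, where $k=1,2,3$ were checked.

Like the WTC test itself, our theorem concerns Laurent expansions about non-characteristic manifolds. It makes no statement about essential singularities, or about the perturbative test at the negative resonances \cite{cfp}. It also leaves out the Gelfand-Dickey flows with $\gcd(\ell,r)>1$, since coprimality was used for the leading orders, for the invertibility of $\K_\infty$ and in (\ref{inj}). For the extended BS hierarchy this is no restriction, because $r=n\ell+1$.

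\end{document}
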